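\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\def\p{\partial}
\def\D{\Delta}
\def\cH{{\mathcal H}}
\def\cC{{\mathcal C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{On geodesics between K\"ahler potentials of unequal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the geodesic joining generalized K\"ahler potentials of H\"older classes $\alpha_0,\alpha_1\in(0,2]$, where the exponent $2$ stands for bounded Laplacian. The exponent at time $t$ is the weighted harmonic mean of $\alpha_0$ and $\alpha_1$. The regularity in $t$ is that of the better end point, up to a logarithm. Both statements, logarithm included, are optimal on every compact K\"ahler manifold. For $\alpha_0=\alpha_1=2$ the first one is a theorem of He \cite{He}. If one end point is a smooth K\"ahler potential, the second time derivative is locally bounded as soon as the other has modulus of continuity $|\log r|^{-p}$ with $p>1$. This fails for $p<1$.
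\end{abstract}

\maketitle

\section{Introduction}

Fix a compact K\"ahler manifold $(M,\omega)$ of dimension $n$. We write $\omega_\phi=\omega+\sqrt{-1}\p\bar\p\phi$, $\D=g^{i\bar j}\p_i\p_{\bar j}$ and
\[
\cH=\{\phi\in C^\infty(M):\omega_\phi>0\}.
\]
The geodesics $\phi(t)$ of Mabuchi's metric on $\cH$ satisfy $\phi_{tt}=|\nabla\phi_t|^2_\phi$. Following Semmes and Donaldson, one puts $t=w+\bar w$ and reads this as
\begin{equation}\label{E-hcma}
\Omega^{n+1}=0,\qquad \Omega=\pi^*\omega+\sqrt{-1}\p\bar\p_{z,w}\phi\geq0,
\end{equation}
on $M\times\{0<t<1\}$, where $\pi$ is the projection to $M$. Any two bounded $\omega$-plurisubharmonic ($\omega$-psh) functions $\phi_0,\phi_1$ are joined by a unique bounded solution $\phi(x,t)$ of \eqref{E-hcma}, which is convex and Lipschitz in $t$ \cite{Bern}. We call it the geodesic.

For end points in $\cH$, Chen \cite{Chen} bounded the whole form $\Omega$ (see also \cite{Bl12}), and Chu--Tosatti--Weinkove \cite{CTW} bounded the real Hessian. He \cite{He} showed that the space
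\[
\cH_{1,1}=\{\phi:\omega_\phi\geq0,\ \D\phi\in L^\infty\}
\]
contains the geodesic between any two of its points, and noted that his estimate leaves $\phi_{tt}$ uncontrolled. Related estimates along $M$ are in \cite{BD,DR,DL}. Berman \cite{Ber14} proved the analogue for the real Hessian in integral classes, and observed that Lipschitz bounds are also preserved. On domains of $\mathbb C^n$, Di Nezza--Rashkovskii \cite{DNR} obtain the H\"older exponent $\alpha/2$ from end points of exponent $\alpha\leq1$. These theorems put the same hypothesis on both end points.

We extend He's theorem to the whole H\"older scale, with an independent exponent at each end. For $0<\alpha<2$ let $\cC^\alpha$ be the space of continuous functions with $|u(z+e)+u(z-e)-2u(z)|\leq C|e|^\alpha$ in local coordinates. This is $C^{0,\alpha}$ for $\alpha<1$, the Zygmund class for $\alpha=1$, and $C^{1,\alpha-1}$ for $\alpha>1$. Put
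\[
\cH^\alpha=\{\phi\in\cC^\alpha:\omega_\phi\geq0\}\quad(0<\alpha<2),\qquad \cH^2=\cH_{1,1}.
\]

\begin{thm}\label{T-main}
Let $0<\alpha_1\leq\alpha_0\leq2$ and let $\phi$ be the geodesic from $\phi_0\in\cH^{\alpha_0}$ to $\phi_1\in\cH^{\alpha_1}$.
\begin{enumerate}
\item For every $t\in[0,1]$,
\[
\phi(t)\in\cH^{\alpha(t)},\qquad \frac1{\alpha(t)}=\frac{1-t}{\alpha_0}+\frac t{\alpha_1},
\]
and the average of the measure $n+\D\phi(t)$ over any ball of radius $r\leq1$ is at most $Cr^{\alpha(t)-2}$.
\item If $\alpha_0>1$, then $\phi_t$ exists and is continuous on $M\times(0,1)$. Whenever $\kappa=k/\min(t,1-t)$ lies in $(0,1)$,
\begin{equation}\label{E-time}
0\leq\phi_t(x,t+k)-\phi_t(x,t-k)\leq C\kappa^{\alpha_0-1}\ell^{\alpha_0},
\end{equation}
where $\ell=1$ if $\alpha_1=\alpha_0$ and $\ell=1+|\log\kappa|$ if $\alpha_1<\alpha_0$.
\end{enumerate}
Here $C$ depends only on $(M,\omega)$, the exponents and the norms of the end points. For every $(M,\omega)$ and every pair of exponents, $\alpha(t)$ cannot be increased in \textup{(1)}, and the right hand side of \eqref{E-time} cannot be replaced by $o(\kappa^{\alpha_0-1}\ell^{\alpha_0})$ in \textup{(2)}.
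\end{thm}

\begin{rmk}
For $\alpha_0=\alpha_1=2$, part (1) is the main theorem of \cite{He} and part (2) reads $\phi_{tt}\leq C/\min(t,1-t)$. For unequal exponents the better end point regularizes the geodesic. For instance, a geodesic from $\cH_{1,1}$ to a Lipschitz potential is $C^1$ on $M\times(0,1)$, while $\phi_t$ can jump between two Lipschitz potentials (Example \ref{X-time}). In particular (2) needs $\alpha_0>1$.
\end{rmk}

When $\phi_0\in\cH$ the logarithm disappears, and much less is needed of $\phi_1$.

\begin{thm}\label{T-log}
Let $\phi_0\in\cH$ and let $\phi_1$ be $\omega$-psh with
\begin{equation}\label{E-log}
|\phi_1(x)-\phi_1(y)|\leq C|\log d(x,y)|^{-p}\qquad\text{for } d(x,y)\leq1/2.
\end{equation}
If $p>1$, then $\phi_{tt}\leq C/(1-t)$ on $M\times(0,1)$ and the initial velocity $\phi_t(\cdot,0)$ is Lipschitz. If $0<p<1$, every $(M,\omega)$ carries such end points for which $\phi_{tt}$ is not locally bounded.
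\end{thm}

Within He's class, nondegeneracy without smoothness still gives regularity up to the boundary.

\begin{thm}\label{T-bdry}
Let $\phi_0,\phi_1\in\cH_{1,1}$ with $\omega_{\phi_0}\geq\lambda\omega$ for some $\lambda>0$. Then $\phi\in C^{1,\beta}(M\times[0,1/2])$ for some $\beta>0$. On no $(M,\omega)$ does a single $\beta$ work for all such pairs.
\end{thm}

All three theorems rest on the following a priori estimates.

\begin{thm}\label{T-estimate}
Let $\phi_0,\phi_1\in\cH$ with $\|\phi_i\|_{L^\infty}\leq K$ and $n+\D\phi_i\leq\Lambda_i$, where $\Lambda_0\leq\Lambda_1$. Put $N=1+\log(\Lambda_1/\Lambda_0)$. The geodesic satisfies the following, with $C$ depending only on $K$ and $(M,\omega)$.
\begin{enumerate}
\item $n+\D\phi\leq C\Lambda_0^{1-t}\Lambda_1^t$.
\item $\phi_{tt}\leq C\Lambda_0N^2$ for $\frac1{4N}\leq t\leq\frac3{4N}$.
\item Suppose $\phi_0=0$ and put $G(t)=t^{-1}\sup_M|\nabla\phi(t)|$. If $0<s\leq1/C$, then
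\[
G(t)\leq(1+Cs)G(s)\quad(0<t\leq s),\qquad \phi_{tt}\leq\frac{4G(s)^2}{1-t}\quad(0<t<1).
\]
\item If $\omega_{\phi_0}\geq\lambda\omega$ with $\lambda>0$, then $\phi_{tt}\leq C't^{-\gamma}$ for $0<t\leq1/2$, where $C'$ and $\gamma<1$ depend also on $\lambda$ and $\Lambda_1$.
\end{enumerate}
\end{thm}

Part (1) is not new. It is the scalable form of He's estimate found by Darvas--Lu \cite{DL}, and we recall its short proof. We use it in the manner of the three lines theorem in interpolation theory. The point of (2) is that $\Lambda_1$ enters only through its logarithm. Although (2) covers a short time interval, a concavity argument (Lemma \ref{L-transfer}) carries it to all times. That argument uses the Legendre transform in $t$, as in \cite{DR}. Part (3) starts from the computation behind B\l ocki's gradient estimate \cite{Bl09}; since its constant tends to $1$ as $s\to0$, it can be iterated over infinitely many scales.

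\section{The a priori estimates}

This section contains the proof of Theorem \ref{T-estimate}. Throughout, $\phi$ denotes the smooth solution, with $\Omega>0$, of
\begin{equation}\label{E-eps}
(\phi_{tt}-|\nabla\phi_t|^2_\phi)\,\omega_\phi^n=\epsilon\,\omega^n,\qquad\phi(0)=\phi_0,\quad\phi(1)=\phi_1.
\end{equation}
By \cite{Chen,Bl12} it exists, $\|\phi\|_{C^1}+\phi_{tt}+|\D\phi|$ is bounded independently of $\epsilon\in(0,1]$, and it converges to the geodesic in $C^1(M\times[0,1])$ as $\epsilon\to0$. So we may take $\epsilon$ as small as we like, depending on the end points, and assume $|\phi|\leq K+1$, $|\phi_t|\leq2K+1$. The letter $A$ denotes constants that may depend on the end points in any way, but not on $\epsilon$. The letter $B$ denotes constants depending only on $(M,\omega)$.

Set
\[
\sigma=\phi_{tt}-|\nabla\phi_t|^2_\phi,\qquad v^i=g^{i\bar j}_\phi\phi_{t\bar j},\qquad T=|v|^2_\omega+\sigma\tr_{\omega_\phi}\omega.
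\]
With $a,b$ running over all $n+1$ variables, we use the linearized operator and the gradient form
\[
\begin{split}
Lu&=\sigma\Omega^{a\bar b}u_{a\bar b}=u_{tt}-2\re(v^iu_{ti})+v^i\overline{v^j}u_{i\bar j}+\sigma g_\phi^{i\bar j}u_{i\bar j},\\
\Gamma(u)&=\sigma\Omega^{a\bar b}u_a\overline{u_b}=|u_t-v^iu_i|^2+\sigma g_\phi^{i\bar j}u_i\overline{u_j}.
\end{split}
\]
Then $L(F(u))=F'Lu+F''\Gamma(u)$, and $Lu=u_{tt}$ if $u$ depends only on $t$. Differentiating \eqref{E-eps} gives $L\phi_t=0$. Direct substitution then gives
\begin{equation}\label{E-id}
L\phi=(n+1)\sigma-T,\qquad L(t\phi_t)=2\sigma,\qquad\Gamma(\phi_t)=\sigma\phi_{tt}.
\end{equation}
Let $\lambda_i$ be the eigenvalues of $\omega_\phi$. The product of the $n+1$ numbers $1,\sigma/\lambda_1,\dots,\sigma/\lambda_n$ is $\sigma^{n+1}/\epsilon$, so
\begin{equation}\label{E-am}
\sigma\leq\epsilon^{\frac1{n+1}}(1+\sigma\tr_{\omega_\phi}\omega)\leq\epsilon^{\frac1{n+1}}(1+T).
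\end{equation}
Since $\lambda_i\leq n+\D\phi$ and $|v|^2_{\omega_\phi}+\sigma=\phi_{tt}$, we also have
\begin{equation}\label{E-T}
T\geq\frac{\phi_{tt}}{n+\D\phi}.
\end{equation}

We bound $\phi_{tt}$ by placing barriers under $h=1/\phi_{tt}$.

\begin{lem}\label{L-comp}
Fix $0<s\leq1$. Let $F$, which may depend on $\epsilon$, be continuous on $M\times[0,s]$ and smooth for $0<t<s$, with $F\leq h$ at $t=0$ and $t=s$. Suppose that $|F_t|\leq A$ and $LF\geq-A\sigma$ wherever $h<F$. Then $h\geq F-o(1)$ on $M\times[0,s]$, uniformly as $\epsilon\to0$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{E-h}
Lh\leq\sigma h_t^2.
\end{equation}
Let $S=\p_t\Omega$. Differentiating $\log\det\Omega=\log(\epsilon\det g)$ twice in $t$ gives $L\phi_{tt}=\sigma|S|^2_\Omega$. At a given point take an $\Omega$-unitary frame $e_0,\dots,e_n$ with $e_0=\phi_{tt}^{-1/2}\p_w$. Then $S_{a\bar0}=\phi_{tt}^{-1/2}e_a(\phi_{tt})$ and $S_{0\bar0}=\phi_{ttt}/\phi_{tt}$. As $S$ is Hermitian,
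\[
L\phi_{tt}\geq\sigma\Big(2\sum_{a=0}^n|S_{a\bar0}|^2-|S_{0\bar0}|^2\Big)=\frac{2\Gamma(\phi_{tt})}{\phi_{tt}}-\sigma\frac{\phi_{ttt}^2}{\phi_{tt}^2}.
\]
Inserting this in $Lh=-\phi_{tt}^{-2}L\phi_{tt}+2\phi_{tt}^{-3}\Gamma(\phi_{tt})$ gives \eqref{E-h}.

Let $\chi=t^2/2-\phi-K-2\leq0$ and fix $0<\delta<1$. Suppose that $h-F-\delta\chi$ has a negative minimum. At that point $h<F$, so $0<t<s$ and $|h_t|=|F_t+\delta\chi_t|\leq A$. By \eqref{E-h} and \eqref{E-id},
\[
0\leq L(h-F-\delta\chi)\leq A\sigma-\delta(1+T).
\]
For small $\epsilon$ this contradicts \eqref{E-am}. Hence $h\geq F+\delta\chi$ for small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-estimate} (1)]
He \cite[Section 2]{He} proves that solutions of \eqref{E-eps} satisfy
\[
L\big(\log(n+\D\phi)-B\phi\big)\geq\sigma\big(\tr_{\omega_\phi}\omega-(n+1)B\big)
\]
for a suitable $B$ (his operator is $\sigma^{-1}L$). By \eqref{E-am}, the function
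\[
u=\log(n+\D\phi)-B\phi+t^2/2-(1-t)\log\Lambda_0-t\log\Lambda_1
\]
has $Lu>0$ for small $\epsilon$. Its maximum is therefore on the boundary, where $u\leq BK+1/2$.
\end{proof}

\begin{proof}[Proof of (2)]
Let $s=1/N$. By (1), $n+\D\phi\leq\Lambda:=Ce\Lambda_0$ for $t\leq s$. Take
\[
F=ce^{-\phi}\sin^2(\pi t/s),\qquad c=\frac{s^2e^{-K-1}}{2\pi^2\Lambda}.
\]
Where $h<F$, \eqref{E-T} gives $FT\geq1/\Lambda$. At such points
\[
LF\geq FL(\log F)=FT-(n+1)\sigma F-2\pi^2s^{-2}ce^{-\phi}\geq-(n+1)\sigma F.
\]
Lemma \ref{L-comp} now gives $h\geq s^2/(C\Lambda_0)$ for $s/4\leq t\leq3s/4$ and small $\epsilon$.
\end{proof}

\begin{proof}[Proof of (3)]
Let $P=|\nabla\phi|^2=g^{k\bar l}\phi_k\phi_{\bar l}$. At the center of normal coordinates for $\omega$, differentiating \eqref{E-eps} gives $\Omega^{a\bar b}\phi_{ka\bar b}=0$. Hence, with $E=\sum_k(\Gamma(\phi_k)+\Gamma(\phi_{\bar k}))$,
\[
LP=E+\sigma\Omega^{i\bar j}(\p_i\p_{\bar j}g^{k\bar l})\phi_k\phi_{\bar l}\geq E-2BTP.
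\]
The Cauchy--Schwarz inequality gives $\Gamma(P)\leq2PE$. Therefore $L|\nabla\phi|\geq-BT|\nabla\phi|$ where $P>0$.

Let $m=\sup_{M\times[0,s]}|\nabla\phi|$, fix $0<\delta<1$ and put $q=\delta t^2/2-(Bm+\delta)\phi$. By \eqref{E-id} and \eqref{E-am}, $Lq>BmT$ for small $\epsilon$. So for any constant $c$, the function $|\nabla\phi|+q-ct$ has no local maximum with $0<t<s$. (At a zero of $P$, such a maximum would also be one of $q-ct$.) Since $|\nabla\phi|+q$ vanishes at $t=0$, it is at most $t/s$ times its maximum at time $s$. As $|\phi|\leq(2K+1)t$, this gives
\[
|\nabla\phi|\leq t\big(G(s)+C(m+\delta)\big),\qquad 0\leq t\leq s.
\]
If $Cs\leq1/2$ it follows that $m\leq2sG(s)+\delta$. With a larger $C$ we obtain
\[
|\nabla\phi|\leq t\big((1+Cs)G(s)+C\delta\big),\qquad 0\leq t\leq s.
\]
Letting $\epsilon\to0$ and then $\delta\to0$ proves the first inequality. The same bound controls $|\nabla\phi_t|$ at $t=0$, where $\phi_{tt}=|\nabla\phi_t|^2+\epsilon$. Thus, if $Q$ exceeds the value of $4G(s)^2$ for the geodesic, then $h\geq1/Q$ at $t=0$ for small $\epsilon$. Lemma \ref{L-comp} on $[0,1]$ with $F=(1-t)/Q$ proves the second inequality.
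\end{proof}

\begin{proof}[Proof of (4)]
Here $C$ may depend on $\lambda$ and $\Lambda_1$. The proofs of (1) and (2), with $\Lambda_0$ replaced by $\Lambda_1$, give $n+\D\phi\leq C$ everywhere and $h\geq1/C$ at $t=1/2$. The barrier is built from
\[
W=\phi_0+t\phi_t-\phi.
\]
By convexity $0<W\leq Ct$ for $t>0$. Since $L\phi_0+T=\sigma\tr_\Omega\pi^*\omega_{\phi_0}\geq\lambda T$, \eqref{E-id} gives
\begin{equation}\label{E-LW}
LW\geq\lambda T-(n-1)\sigma.
\end{equation}
We claim that
\begin{equation}\label{E-gradW}
|\nabla(\phi-\phi_0)|^2\leq C_1W
\end{equation}
for a constant $C_1$ of the same kind as $C$. Fix $(x,t)$ with $t>0$, and put $\tau=\phi_t(x,t)$ and $u=\phi(t)-\tau t$. By Kiselman's minimum principle \cite{Ki}, $\psi=\inf_{0\leq s\leq1}(\phi(s)-\tau s)$ is $\omega$-psh. The functions $u-\psi$ and $\phi_0-\psi$ are nonnegative, and their values at $x$ are $0$ and $W=W(x,t)$. In a coordinate ball their Euclidean Laplacians are at most $C$. By the mean value inequality, the average of $|u-\phi_0|$ over $B_r(x)$ is then at most $W+Cr^2$. Since $u-\phi_0$ has bounded Laplacian, the interior gradient estimate gives $|\nabla(u-\phi_0)|(x)\leq C(W/r+r)$. Taking $r$ to be a small multiple of $\sqrt W$ proves \eqref{E-gradW}.

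Now set
\[
\theta=\min\Big(\frac12,\frac\lambda{6C_1}\Big),\qquad b=\frac2{2-\theta},\qquad Y=W+t^b,\qquad F=cY^{1-\theta},
\]
with $c>0$ to be chosen. We have $\p W=t\,\p\phi_t+\p_z(\phi_0-\phi)$, where $\p_z$ acts along $M$. So \eqref{E-id} and \eqref{E-gradW} give
\[
\Gamma(Y)\leq3\big(t^2\sigma\phi_{tt}+C_1WT+b^2t^{2b-2}\big).
\]
Note that $t^2\leq Y$, $t^{2b-2}=t^{b\theta}\leq Y^\theta$ and $L(t^b)\geq0$. Using \eqref{E-LW} and $\phi_{tt}\leq A$, we get
\[
\frac{LF}{c(1-\theta)Y^{-\theta}}=LY-\theta\frac{\Gamma(Y)}Y\geq\frac\lambda2T-3\theta b^2Y^{\theta-1}-A\sigma.
\]
Where $h<F$, \eqref{E-T} gives $T\geq Y^{\theta-1}/(cC)$, and $h\geq1/A$ bounds $Y$ from below independently of $\epsilon$. Hence, for a uniform small $c$, we have $LF\geq-A\sigma$ and $|F_t|\leq A$ at such points, and also $F\leq h$ at $t=0$ and $t=1/2$. Lemma \ref{L-comp} gives $h\geq ct^\gamma-o(1)$ with $\gamma=b(1-\theta)=\frac{2-2\theta}{2-\theta}<1$.
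\end{proof}

\section{The generalized solutions}

We now prove the regularity statements of Theorems \ref{T-main}, \ref{T-log} and \ref{T-bdry}. Their optimality is treated in Section \ref{S-disc}.

Call $u(x,t)$ a subgeodesic if it is $\pi^*\omega$-psh. We use the comparison principle (see \cite{Bern,Darvas}): a bounded subgeodesic lying below the geodesic at two times lies below it in between. It implies that $|\phi_t|\leq\|\phi_1-\phi_0\|_{L^\infty}$ and that two geodesics satisfy
\begin{equation}\label{E-stab}
|\phi-\phi'|\leq(1-t)\|\phi_0-\phi_0'\|_{L^\infty}+t\|\phi_1-\phi_1'\|_{L^\infty}.
\end{equation}
The end points are regularized by Berman's method \cite{Ber19}. We give the proof because we need the bound to be linear in $\Lambda$.

\begin{lem}\label{L-reg}
Let $\varphi$ be continuous and $\omega$-psh, let $0<\eta\leq1\leq\Lambda$, and let $f$ be smooth with $|f-\varphi|\leq\eta$ and $\D f\leq\Lambda$. Then there is $u\in\cH$ with $|u-\varphi|\leq4\eta$ and $n+\D u\leq C\Lambda$, where $C$ depends only on $\|\varphi\|_{L^\infty}$ and $(M,\omega)$.
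\end{lem}

\begin{proof}
By \cite{BK} and Dini's theorem there is $u'\in\cH$ with $|u'-\varphi|\leq\eta$. By the Aubin--Yau theorem \cite{Yau}, for each $m>0$ there is $u\in\cH$ with $\omega_u^n=e^{m(u-f)}\omega^n$. Evaluating this equation at the extreme points of $u-u'$ gives $|u-u'|\leq2\eta+C(u')/m$. So $|u-\varphi|\leq4\eta$ for large $m$. Yau's inequality reads
\[
g_u^{i\bar j}\p_i\p_{\bar j}\big(\log(n+\D u)-Bu\big)\geq\frac{m\D(u-f)}{n+\D u}-Bn,
\]
with $B$ depending only on $(M,\omega)$. If $m\geq2Bn$, then $n+\D u\leq2(n+\D f)$ at a maximum point of $\log(n+\D u)-Bu$. The lemma follows.
\end{proof}

Let $\varphi\in\cH^\alpha$. For $0<r\leq1$ there is a smooth $f$ with $|f-\varphi|\leq Cr^\alpha$ and $|\D f|\leq Cr^{\alpha-2}$. For $\alpha<2$ one uses a partition of unity and an even mollifier at scale $r$, and for $\alpha=2$ the heat flow. So for each $\eta\in(0,1]$, Lemma \ref{L-reg} provides
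\begin{equation}\label{E-app}
\varphi^\eta\in\cH,\qquad|\varphi^\eta-\varphi|\leq\eta,\qquad n+\D\varphi^\eta\leq C_0\eta^{1-2/\alpha}.
\end{equation}

The next lemma shows that second differences at one time control the velocity at all times. We write $\phi_t^\pm$ for the one-sided derivatives.

\begin{lem}\label{L-transfer}
Let $\phi$ be a continuous geodesic, let $\kappa=k/\min(t,1-t)\in(0,1)$, and suppose that $[t_0-2\kappa,t_0+2\kappa]\subset[0,1]$. Put
\[
\mu=\sup_M\big(\phi(t_0+2\kappa)+\phi(t_0-2\kappa)-2\phi(t_0)\big).
\]
Then $\phi^+_t(x,t+k)-\phi^-_t(x,t-k)\leq\mu/\kappa$ for every $x\in M$.
\end{lem}

\begin{proof}
Write $\phi_t^\pm(x,t\pm k)=\tau\pm\delta$. The functions $\psi_\pm=\inf_{0\leq s\leq1}(\phi(s)-(\tau\pm\delta)s)$ are $\omega$-psh by \cite{Ki}. Put
\[
\psi=\tfrac12(\psi_++\psi_-),\qquad m(s)=\inf_M\big(\phi(s)-\tau s-\psi\big)\geq0.
\]
The sum of $\psi$ and any affine function of $s$ is a subgeodesic, so $m$ is concave by the comparison principle. In particular $m(t)\geq\min(t,1-t)\,m(t_0)$.

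At the point $x$ the infima defining $\psi_\pm$ are attained at $s=t\pm k$. Hence
\[
m(t)\leq\phi(x,t)-\tfrac12\big(\phi(x,t+k)+\phi(x,t-k)\big)+\delta k\leq\delta k.
\]
At an arbitrary point, testing the infima with $s=t_0\pm2\kappa$ gives $m(t_0)\geq2\kappa\delta-\mu/2$. Altogether $2\kappa\delta-\mu/2\leq\kappa\delta$, that is, $2\delta\leq\mu/\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
Let $\phi^\eta$ be the geodesic joining the potentials $\phi_0^\eta,\phi_1^\eta$ of \eqref{E-app}. We apply Theorem \ref{T-estimate} with $\Lambda_i=C_0\eta^{1-2/\alpha_i}$. Together with \eqref{E-stab}, it gives
\begin{equation}\label{E-int}
|\phi^\eta-\phi|\leq\eta,\qquad0\leq n+\D\phi^\eta(t)\leq C\eta^{1-2/\alpha(t)}.
\end{equation}
In particular $\phi$ is continuous.

(1) Fix $t$, write $\alpha=\alpha(t)$, and let $u_r=\phi^\eta(t)$ with $\eta=r^\alpha$. Then $|u_r-\phi(t)|\leq r^\alpha$ and $|\D u_r|\leq Cr^{\alpha-2}$. Let $\vartheta$ be a cutoff function equal to $1$ on a ball of radius $r$, supported in the doubled ball, with $|\D\vartheta|\leq Cr^{-2}$. Then
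\[
\int_M\vartheta\,(n+\D\phi(t))=\int_M\vartheta\,(n+\D u_r)+\int_M(\phi(t)-u_r)\D\vartheta\leq Cr^{2n+\alpha-2}.
\]
This is the bound on averages, and it settles the case $\alpha=2$.

If $\alpha<2$, choose $\beta$ with $\max(\alpha,1)<\beta<2$. Write $\phi(t)=u_1+\sum_{j\geq0}q_j$ with $q_j=u_{2^{-j-1}}-u_{2^{-j}}$. Then $|q_j|\leq C2^{-j\alpha}$, and elliptic estimates on balls of radius $2^{-j}$ give $\|q_j\|_{C^{1,\beta-1}}\leq C2^{j(\beta-\alpha)}$. Also $u_1\in C^{1,\beta-1}$. So a second difference of $\phi(t)$ with step $e$ is at most
\[
C\sum_{j\geq0}2^{-j\alpha}\min\big(1,(2^j|e|)^\beta\big)\leq C|e|^\alpha.
\]
These last constants are uniform as long as $\alpha(t)$ stays away from $2$.

(2) Take $\eta=(\kappa\ell)^{\alpha_0}\leq1$. Then
\[
\Lambda_0=C_0(\kappa\ell)^{\alpha_0-2},\qquad N=1+\Big(\frac2{\alpha_1}-\frac2{\alpha_0}\Big)\log\frac1\eta\leq C\ell.
\]
Suppose first that $8\kappa N\leq1$, and let $t_0=1/(2N)$. Theorem \ref{T-estimate} (2) applies to $\phi^\eta$ on $[t_0-2\kappa,t_0+2\kappa]$. By \eqref{E-int}, the number $\mu$ of Lemma \ref{L-transfer} satisfies
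\[
\mu\leq4\eta+C\Lambda_0N^2\kappa^2\leq C(\kappa\ell)^{\alpha_0}.
\]
Hence $\phi_t^+(x,t+k)-\phi_t^-(x,t-k)\leq C\kappa^{\alpha_0-1}\ell^{\alpha_0}$. If $8\kappa N>1$, then $\kappa\ell\geq1/C$, and the same inequality holds because $\phi_t^\pm$ is bounded. Since $\alpha_0>1$, the difference quotients of $\phi$ in $t$ converge locally uniformly on $M\times(0,1)$. So $\phi_t$ exists and is continuous there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-log} for $p>1$]
Replacing $\omega$ by $\omega_{\phi_0}$, we assume $\phi_0=0$. Let $s_j=2^{-j}$. Mollifying $\phi_1$ at scale $e^{-1/s_j}$ and applying Lemma \ref{L-reg}, we find for large $j$ potentials $\phi_1^j\in\cH$ with
\[
|\phi_1^j-\phi_1|\leq Cs_j^p,\qquad n+\D\phi^j_1\leq Ce^{2/s_j}.
\]
Let $\phi^j$ be the geodesic from $0$ to $\phi_1^j$, and let $G_j$ be its function $G$. Consider $u=\phi^{j+1}(s_j)-\phi^j(s_j)$. Theorem \ref{T-estimate} (1) gives $|\D u|\leq C$, and \eqref{E-stab} gives $|u|\leq Cs_j^{1+p}$. Hence $|\nabla u|\leq Cs_j^{(1+p)/2}$. By Theorem \ref{T-estimate} (3), for large $j$,
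\[
G_{j+1}(s_{j+1})\leq(1+Cs_j)G_{j+1}(s_j)\leq(1+Cs_j)\big(G_j(s_j)+Cs_j^{(p-1)/2}\big).
\]
Since $p>1$, the sequence $G_j(s_j)$ is bounded. By Theorem \ref{T-estimate} (3) again, $\phi^j_{tt}\leq C/(1-t)$ and the functions $\phi_t^j(\cdot,0)$ are uniformly Lipschitz. Both properties pass to $\phi$, because $|\phi^j-\phi|\leq Cts_j^p$.
\end{proof}

\begin{proof}[Proof of the first statement of Theorem \ref{T-bdry}]
We may assume $\lambda\leq1/2$. Apply \eqref{E-app} to $\phi_0/(1-\lambda)\in\cH_{1,1}$ and multiply the result by $1-\lambda$. This approximates $\phi_0$ uniformly by elements of $\cH$ with uniformly bounded Laplacians and K\"ahler forms at least $\lambda\omega$. Approximate $\phi_1$ by \eqref{E-app} as well. Theorem \ref{T-estimate} (4) and \eqref{E-stab} give $\phi_{tt}\leq Ct^{-\gamma}$ for $t\leq1/2$.

Thus $\phi(x,\cdot)$ is bounded in $C^{1,1-\gamma}([0,1/2])$. Moreover $\phi(t)$ is bounded in $C^{1,1/2}(M)$, and $\phi$ is Lipschitz. Interpolating between these norms and the sup norm, for $\phi(x,\cdot)-\phi(x',\cdot)$ and for $\phi(t)-\phi(t')$, shows that $\phi_t$ is H\"older in $x$ and $\nabla\phi$ is H\"older in $t$.
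\end{proof}

\section{Discussions}\label{S-disc}

It remains to prove the optimality statements. The examples are built in one variable and moved to $M$ by the following lemma.

\begin{lem}\label{L-glue}
Let $\Psi(z,t)$ be continuous on $\{z\in\mathbb C:|z|\leq2R\}\times[0,1]$ and psh in $(z,w)$ in the interior. There are a continuous geodesic $\phi$, a holomorphic embedding of $\{|z|\leq R\}$ in $M$, a smooth function $\rho$ and a constant $c>0$ with the following properties.

On this disc $\Phi=c^{-1}(\rho+\phi)$ is psh in $(z,w)$, $\Phi\geq\Psi$, and $\Phi=\Psi$ at $t=0,1$. Smoothness, the class $\cC^\alpha$, the modulus \eqref{E-log} and boundedness of the Laplacian each pass from $u_i=\Psi(\cdot,i)$ to the end point $\phi_i$. If $(u_i)_{z\bar z}$ has a positive lower bound, then $\omega_{\phi_i}\geq\lambda\omega$ for some $\lambda>0$.
\end{lem}

\begin{proof}
Take coordinates $Z=(z,z')$ and a potential $\rho$ of $\omega$ near a point of $M$. Cutting off a small multiple of $\log|Z|$ gives a function $\xi$ on $M$, smooth away from that point, with $\omega_\xi\geq\omega/2$. After dilating the coordinates and adding a constant to $\rho$, there is $d>0$ with
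\[
\rho+\xi<-2d\quad(|Z|\leq R),\qquad\rho+\xi>2d\quad(3R/2\leq|Z|\leq2R).
\]
Choose $c$ with $c(|\Psi|+4R^2)\leq d$. Let $\widetilde\max$ be a regularized maximum, equal to the maximum when its arguments differ by at least $d$. The function
\[
\widetilde\max\big(c\Psi(z,t)+c|z'|^2-\rho,\ \xi\big),
\]
extended by $\xi$ outside $\{|Z|\leq2R\}$, is a subgeodesic. Its end points $\phi_0,\phi_1$ inherit the listed properties, and the geodesic joining them lies above it. Now restrict to $z'=0$, $|z|\leq R$.
\end{proof}

Suppose that $\Psi$ depends only on $(\log|z|,t)$. The maximum of $\Phi$ over the circles $|z|=\mathrm{const}$ is convex in these variables. So $\Phi=\Psi$ over every segment in $\{\log|z|\leq\log R\}$, running from $t=0$ to $t=1$, along which $\Psi$ is affine. The first three examples use this remark.

\begin{exa}
The exponent $\alpha(t)$ is optimal. Take $R=1$ and
\[
\Psi=\frac{|z|^{\alpha(t)}}{\alpha(t)}=\sup_{y>0}\Big(y\log|z|-\frac{y\log y-y}{\alpha(t)}\Big).
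\]
A function of this kind, with exponents $2$ and $4$, appears in \cite{AD}. Since $1/\alpha(t)$ is affine, $\Psi$ is psh, and it is affine along the segments $\log|z|=\log y/\alpha(t)$, $0<y\leq1$. So $\Phi=\Psi$. The end points lie in $\cH^{\alpha_0}$ and $\cH^{\alpha_1}$, and the second differences at $z=0$ show that $\phi(t)\notin\cH^\alpha$ for $\alpha>\alpha(t)$.
\end{exa}

\begin{exa}\label{X-time}
The estimate \eqref{E-time} is optimal. For $\alpha_1=\alpha_0$ take $R=1$ and $\Psi=(\log|z|+1+t)_+^{\alpha_0}$. Then $\Phi=(t-1/2)_+^{\alpha_0}$ on the circle $\log|z|=-3/2$. With $\alpha_0=1$, the same formula gives Lipschitz end points for which $\phi_t$ jumps.

Let now $\alpha_1<\alpha_0$ and $\alpha_0>1$. Increasing $\alpha_1$, we may assume $\alpha_1>1$. Let $\chi$ be smooth and convex, with $\chi(s)=0$ for $s\leq-1$ and $\chi(s)=s$ for $s\geq1$. For a large constant $A$ put
\[
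r_j=e^{-Aj},\qquad x_j(t)=-(1-t)(2-1/j)-tj,
\]
\[
\Psi=\sum_{j\geq3}r_j^{\alpha_0}\,\chi\Big(\frac{\log|z|-x_j(t)}{r_j}\Big).
\]
The strips $|\log|z|-x_j(t)|\leq r_j$ are disjoint. On the $j$-th strip all the other terms are affine in $(\log|z|,t)$, so $\Phi=\Psi$ there.

The function $u_0$ vanishes near $z=0$. Over an interval of length $e$, its derivative with respect to $\log|z|$ increases by at most $C\sum r_j^{\alpha_0-1}\min(1,e/r_j)$, which is $O(e^{\alpha_0-1})$ if $\alpha_0<2$. If $\alpha_0=2$, the second derivative is bounded because the strips are disjoint. So $\phi_0\in\cH^{\alpha_0}$. The $j$-th term of $u_1$ vanishes for $\log|z|\leq-j-1$, so its $C^{1,\alpha_1-1}$ norm is at most $Cr_j^{\alpha_0-\alpha_1}\exp(2j)$. This is summable for large $A$, and $\phi_1\in\cH^{\alpha_1}$.

Put $N_j=-x_j'=j-2+1/j$ and $k=r_j/N_j$. On the circle $\log|z|=x_j(1/2)$,
\[
\Phi_t(z,\tfrac12+k)-\Phi_t(z,\tfrac12-k)=r_j^{\alpha_0-1}N_j=k^{\alpha_0-1}N_j^{\alpha_0}.
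\]
As $N_j$ is comparable to $|\log k|$, the proof of Theorem \ref{T-main} is complete.
\end{exa}

\begin{exa}
Let $0<p<1$. Put $\nu(y)=2^{j/(1+p)}$ for $2^{-j-1}<y\leq2^{-j}$, take $R=1/2$, and let
\[
\Psi=\int_0^1\big(\log|z|^2-(1-t)\log y+t\nu(y)\big)_+\,dy.
\]
Then $u_0=|z|^2$, so $\phi_0\in\cH$. Near $z=0$,
\[
0\leq u_1\leq\int_{\{\nu>-\log|z|^2\}}\nu\,dy\leq C\big|\log|z|\big|^{-p},\qquad|\nabla u_1|\leq C/|z|.
\]
For two points at a small distance $r$, use the first bound if they lie within $2\sqrt r$ of the origin, and the second otherwise. This gives \eqref{E-log}.

The segments $\log|z|^2=(1-t)\log y-t\nu(y)$ do not cross, so $\Psi$ is affine along each of them, and $\Phi=\Psi$ on those with small $y$. On such a segment $\Psi_t=\int_0^y(\log y'+\nu(y'))\,dy'$. Where $\nu$ is locally constant, differentiating at fixed $z$ gives
\[
\Phi_{tt}=\frac{y(\log y+\nu(y))^2}{1-t}.
\]
This tends to infinity as $y\to0$, since $2/(1+p)>1$. The proof of Theorem \ref{T-log} is complete.
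\end{exa}

\begin{exa}
No single $\beta$ works in Theorem \ref{T-bdry}. This example is suggested by the duality with the Hele-Shaw flow \cite{RWN}, applied to a domain with a corner. Fix $1<m<2$ and put
\[
U=\{|\arg z|<\tfrac\pi{2m},\ |1-z^m|<1\},\qquad a=-\log|1-z^m|,\qquad b=\re z^{2m-2}.
\]
On $U\setminus\{1\}$ the functions $a,b$ are positive and harmonic, $b$ is comparable to $|z|^{2m-2}$, and
\[
(a^2/b)_{z\bar z}=2b^{-1}|a_z-(a/b)b_z|^2.
\]
As $z\to0$ in $U$ we have $2|a_z|=(m+o(1))|z|^{m-1}$ and, with $\theta=\arg z$,
\[
2\frac ab|b_z|=(2m-2)\frac{\cos m\theta+o(1)}{\cos(2m-2)\theta}|z|^{m-1}\leq(2m-2+o(1))|z|^{m-1}.
\]
Here $2m-2<m$, and $a_z\neq0$ on $\p U\setminus\{0\}$. So for small $\delta>0$, $(a^2/b)_{z\bar z}$ lies between two positive constants on the annulus $V=\{z\in U:a<\delta\}$.

Let $\tilde a$ be smooth on $U$, equal to $a$ where $a\leq2\delta$ and at least $2\delta$ elsewhere. Let $\Theta$ be a potential such that $\Theta_{z\bar z}$ is the indicator function of $\{|z|<5\}\setminus V$. Take $R=2$ and
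\[
\Psi=A\Theta+\mathbf 1_U\,(\tilde a-\delta t)_+^2/b.
\]
Where $a<2\delta$, the second term equals $\sup_{\tau\geq0}(2\tau(a-\delta t)-\tau^2b)$, which is psh. For $t>0$ it vanishes near $\p U$. Where $a>\delta$, its second derivatives are bounded and its second $t$-derivative is $2\delta^2/b$. Hence for large $A$ the function $\Psi$ is psh. The second term is $C^1$ in $z$ at $t=0,1$, so $u_0$ and $u_1$ have bounded Laplacians, and for large $A$ that of $u_0$ has a positive lower bound. The end points given by Lemma \ref{L-glue} thus satisfy the hypotheses of Theorem \ref{T-bdry}.

Put $t_z=a(z)/\delta$. The function $\Phi(z,t_z)-A\Theta(z)$ is subharmonic on $V$ and vanishes on $\p V$. Since $\Phi\geq\Psi\geq A\Theta$, it vanishes identically, and $\Phi(z,\cdot)$ has a minimum at $t_z$. By convexity, for small real $z>0$,
\[
\Phi_t(z,t_z)-\Phi_t(z,0)\geq\frac{\Phi(z,0)-\Phi(z,t_z)}{t_z}=\frac{a^2}{b\,t_z}\geq c\,t_z^{2/m-1}.
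\]
So $\beta\leq2/m-1$, which tends to $0$ as $m\to2$. The proof of Theorem \ref{T-bdry} is complete.
\end{exa}

The last example also shows that \eqref{E-time} cannot be improved by a factor $\min(t,1-t)^\beta$ with a fixed $\beta>0$. Summing over dyadic intervals would then give $\phi_t(x,t)-\phi_t(x,0)\leq Ct^\beta$.

Our arguments leave two points undecided.

\begin{prob}
Does the estimate of Theorem \ref{T-log} hold for $p=1$, or at least for every Dini continuous $\phi_1$? What is the best $\beta$ in Theorem \ref{T-bdry}, in terms of the upper and lower bounds of $\omega_{\phi_0}$?
\end{prob}

\end{document}
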